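# Classical limit of quantum gravity inspired nonlocal dynamics in general confining potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field theories with infinitely many derivatives reduce at low energy to a nonlocal Schrödinger equation $f(\mathcal S)\psi=V\psi$. Evidence for its classical limit has come from perturbation theory, formal WKB solutions and numerical work on the one-dimensional oscillator. We prove the classical limit in any dimension, for a broad class of form factors and confining potentials, at energies both below and above the nonlocality scale. The real-frequency solutions have a positive conserved norm. To all orders in $\hbar$, their evolution is unitarily equivalent to an ordinary one with classical Hamiltonian $p^2/2m+f^{-1}(V)$. Trajectories, probability densities and free energy converge accordingly, the last up to a limiting temperature that we determine exactly. We also identify two obstructions. Some entire ghost-free form factors give an infinite partition function at every temperature, and the string-inspired equation has no stationary states if the potential has a zero of infinite order.

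## I. Introduction

Kinetic operators with infinitely many derivatives appear in string field theory and in other Lorentz-invariant approaches to quantum gravity [1]. Their non-relativistic limit replaces the free Schrödinger operator $\mathcal S$ by a function $f(\mathcal S)$, a change that optomechanical experiments may constrain [2]. Such a model is credible only if it conserves probability and reproduces classical physics.

Belenchia et al. [3] found a Hamiltonian to first order in the nonlocality parameter, which turned out to be non-Hermitian. Frolov [4] constructed formal WKB solutions of the relativistic equation and applied the Bohr–Sommerfeld rule to a parabolic well. Exact solutions are known for delta potentials [5], and a variant that is nonlocal only in space was derived in Ref. [6].

The closest work is that of Ciszak, Belenchia, Ortolan and Marino [7], on the one-dimensional oscillator with $f(z)=ze^{\epsilon z}$. They compared numerical eigenfunctions with classical densities, and obtained the classical free energy from a logarithmic fit to the levels. They suggested that their conclusions extend to every analytic $f$, and left the non-perturbative Hamiltonian open.

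Standard semiclassical theorems do not apply directly. The stationary equation is nonlinear in the energy, and for $f(z)=ze^{\epsilon z}$ its kinetic term vanishes at large momentum. As a result the oscillator has no square-integrable stationary state, and some smooth wells have no stationary state of any kind, although the WKB method predicts a full spectrum.

In this work we construct the Hilbert space and Hamiltonian of the real-frequency solutions (Theorem 1). We then prove their equivalence with an ordinary quantum system to all orders in $\hbar$, uniformly in the nonlocality parameter (Theorem 2). We obtain the classical free energy and the exact limiting temperature, which corrects the value implied by the fit of Ref. [7] (Theorem 3). Finally, for the string-inspired model in one dimension, we show that our condition on the zeros of the potential is necessary (Theorem 4).

Several of our tools are borrowed. These are the variational principle for operator functions [8], the modified scalar product for energy-dependent equations [9], the semiclassical calculus [10], the order-by-order construction of effective Hamiltonians [11], and piecewise polynomial approximation as a way to count eigenvalues [12].

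Section II defines the model and its states. Section III treats the dynamics and Sec. IV the thermodynamics. Section V examines the hypotheses, and Sec. VI concludes. Two counting estimates are proved in the Appendix.

## II. Nonlocal model of a trapped particle

### A. Form factors and potentials

In dimensionless variables, with $x\in\mathbb R^d$ and $p=-ih\nabla$, we study

$$
f(\mathcal S)\psi=V\psi,\qquad \mathcal S=ih\partial_t-T,\qquad T=\frac{p^2}{2},\qquad f(z)=\frac{F(\epsilon z)}{\epsilon}. \tag{1}
$$

Here $0<h\le1$ and $0\le\epsilon\le\epsilon_0$, where $\epsilon_0$ is arbitrary and $f(z)=z$ at $\epsilon=0$.

The model of Ref. [7] has $d=1$, $V=x^2/2$ and $F=ze^z$. Let $\hat\epsilon$ be its parameter in oscillator units. Taking $\mathcal E\hbar\omega$ as the unit of energy gives $h=1/\mathcal E$ and $\epsilon=\hat\epsilon\mathcal E$. The classical window $1\ll\mathcal E\ll1/\hat\epsilon$ is therefore the limit $h,\epsilon\to0$, at any relative rate.

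We make two assumptions.

**(F)** $F$ is real and smooth, with $F(0)=0$, $F'(0)=1$ and $F(+\infty)=+\infty$. For some $\kappa\ge0$ we have $F'>\kappa F$ on $\mathbb R$. Finally, $|F'|\le C|F|$ on $(-\infty,-1]$.

**(V)** $V\ge0$ is smooth. For some $\gamma>0$, we have $|\partial^\alpha V|\le C_\alpha\langle x\rangle^{\gamma-|\alpha|}$ for all $\alpha$, and $V\ge c|x|^\gamma$ for large $|x|$. There are finitely many zeros $x_j$, possibly none, and $V\ge c|x-x_j|^{2r}$ near each, for some integer $r\ge1$.

Here $\langle x\rangle=(1+|x|^2)^{1/2}$. Condition (F) holds for $ze^z$ with $\kappa=1$, although this function is not monotone. It also holds for $\sinh z$, $e^z-1$ and $z\exp(e^z-1)$. Condition (V) allows anharmonic traps, multiple wells and chaotic classical motion.

Since $e^{-\kappa z}F$ increases, $f(z)$ has the sign of $z$, and $f'>0$ on $[0,\infty)$. We can therefore define

$$
U=f^{-1}(V)\ge0,\qquad H_{\rm cl}=\frac{p^2}{2}+U(x). \tag{2}
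$$

Both are smooth in all variables, including at $\epsilon=0$. For $F=ze^z$ we have $U=W(\epsilon V)/\epsilon$, where $W$ is the Lambert function. We write $f[y,z]=(f(y)-f(z))/(y-z)$, with $f[z,z]=f'(z)$.

### B. Stationary states and conserved norm

The function $\phi\,e^{-iEt/h}$ solves Eq. (1) when

$$
L_E\phi=0,\qquad L_E=V-f(E-T). \tag{3}
$$

Square integrability is the wrong boundary condition. For the model of Ref. [7], the momentum wavefunction obeys $h^2\tilde\phi''=-2f(E-p^2/2)\tilde\phi$. The coefficient has Gaussian decay, so every nonzero solution is asymptotic to a nonzero affine function of $p$.

We require finite kinetic and potential energy instead. Let $\mathcal D$ consist of the functions with $\tilde\phi\in C_c^\infty$, and let $\mathcal K$ be its completion in the norm

$$
\|\phi\|_{\mathcal K}^2=\langle\phi,(V+w)\phi\rangle,\qquad w(p)=-f(-1-T)>0 .
$$

For the oscillator above, this selects the asymptotically constant solutions. At $\epsilon=0$ it is the usual energy space. Norms without a subscript are $L^2$ norms.

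The next estimate replaces the missing control of large momenta. Let $P_K$ project on wavenumbers $|p|/h\le K$, and let $H^s$ be the ordinary, $h$-independent Sobolev space.

**Lemma 1.** *For $s>r+d/2$, the space $\mathcal K$ embeds in $H^{-s}$, with a bound independent of $h$ and $\epsilon$.*

*Proof.* The functions $k^\alpha e^{ik\cdot x_j}$ are linearly independent on the unit ball. Hence there is a fixed finite-dimensional space of functions $y=P_1y\in\mathcal D$ in which the derivatives of order less than $r$ at the $x_j$ can be prescribed uniquely.

Given $\xi\in H^s$, choose $y$ to match these derivatives of $\xi$. Sobolev's inequality and Taylor's theorem give $|\xi-y|\le C\|\xi\|_{H^s}|x-x_j|^r$ near $x_j$. Thus $\|y\|+\|(\xi-y)/\sqrt V\|\le C\|\xi\|_{H^s}$. For $\phi\in\mathcal D$ it follows that

$$
|\langle\xi,\phi\rangle|\le C\|\xi\|_{H^s}\big(\|P_1\phi\|+\|\sqrt V\phi\|\big)\le C'\|\xi\|_{H^s}\|\phi\|_{\mathcal K}.
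$$

If a $\mathcal K$-Cauchy sequence $\phi_i$ tends to zero in $H^{-s}$, then the $L^2$ limits of $\sqrt w\,\tilde\phi_i$ and $\sqrt V\phi_i$ vanish, the latter by testing away from the $x_j$. So the map is injective. ∎

By (F), $|f'|\le C|f|$ on $(-\infty,-1]$, uniformly in $\epsilon$. For $E$ in a bounded interval, integrating this inequality gives

$$
|f(E-T)|+|f'(E-T)|\le Cw,\qquad -f(E-T)\ge cw\ \text{ where } T\ge E+1. \tag{4}
$$

The form $\ell_E(\xi,\phi)=\langle\xi,L_E\phi\rangle$ is therefore bounded on $\mathcal K$ and norm continuous in $E$. We abbreviate $\ell_E[\phi]=\ell_E(\phi,\phi)$. A *stationary state* is a nonzero $\phi\in\mathcal K$ with $\ell_E(\cdot,\phi)=0$ for some real $E$.

For finite superpositions $\psi=\sum_E\phi_Ee^{-iEt/h}$ of stationary states, put

$$
Q(\psi,\psi')=\sum_{E,E'}e^{i(E-E')t/h}\big\langle\phi_E,\,f[E-T,E'-T]\,\phi'_{E'}\big\rangle. \tag{5}
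$$

For $f=\sum b_jz^j$ this is formally the $U(1)$ charge $\sum_jb_j\sum_{a+b=j-1}\langle\mathcal S^a\psi,\mathcal S^b\psi'\rangle$; compare Refs. [2,9].

**Theorem 1.** *Assume (F) and (V).*

*(a) The levels, repeated according to multiplicity, form a sequence $0<E_0\le E_1\le\dots\to\infty$. The number $N(E)$ of levels less than $E$ is the maximal dimension of a subspace of $\mathcal D$ on which $\ell_E$ is negative definite.*

*(b) $Q$ is independent of time and positive definite, and different levels are $Q$-orthogonal.*

*Proof.* (a) Any multiplier $\chi(p)\in C_c^\infty$ is compact from $\mathcal K$ to $L^2$. Indeed, the part of $\phi$ in $|x|>R$ has $L^2$ norm at most $CR^{-\gamma/2}\|\phi\|_{\mathcal K}$, while $\chi$ composed with a smooth spatial cutoff is compact from $H^{-s}$ to $L^2$. By Eq. (4), $\ell_E$ is thus a coercive form plus a compact one.

Let $\nu_n(E)$ be the min–max values of $e^{-\kappa\epsilon E}\ell_E$ on $\mathcal K$. They are continuous. At each $E$ only finitely many are nonpositive, and those are eigenvalues. For $\phi\ne0$,

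$$
\partial_E\big(e^{-\kappa\epsilon E}\ell_E[\phi]\big)=-e^{-\kappa\epsilon E}\big\langle\phi,\{\kappa\epsilon V+(f'-\kappa\epsilon f)(E-T)\}\phi\big\rangle<0 .
$$

So $\nu_n(E)\le0$ implies $\nu_n(E')<0$ for all $E'>E$.

For $E\le0$ the form is positive. As $E\to\infty$ it becomes negative on any fixed finite-dimensional subspace of $\mathcal D$. Each $\nu_n$ therefore has exactly one zero $E_n$. Since $\mathcal D$ is dense, (a) follows.

(b) Multiplying the matrix element in Eq. (5) by $E-E'$ gives $(\ell_{E'}-\ell_E)(\phi_E,\phi'_{E'})=0$. Only the terms with $E=E'$ remain. For a stationary state,

$$
\langle\phi,f'(E-T)\phi\rangle>\kappa\epsilon\langle\phi,f(E-T)\phi\rangle=\kappa\epsilon\langle\phi,V\phi\rangle\ge0 .\qquad∎
$$

Completion with respect to $Q$ gives a Hilbert space with an orthonormal basis of stationary states $\phi_n$. Time translations act unitarily on it, with generator $H_{\rm nl}\phi_n=E_n\phi_n$.

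## III. Effective Hamiltonian and the classical limit

Fix any energy $E_*>0$. Let $\Sigma$ be a closed ball about the origin of phase space, so large that $H_{\rm cl}>E_*+3$ outside it for all $\epsilon$. We also require its radius to be at least $\sqrt{2(E_*+3)}$.

Let $\chi(p)$ and $\eta(x)$ be smooth compactly supported cutoffs with values in $[0,1]$, equal to 1 near the projections of $\Sigma$. Put $U_*=\eta U+(1-\eta)(E_*+3)$. This satisfies $U_*\le U$ and differs from $U$ only in the classically forbidden region.

Below, $O(h^\infty)$ means $O(h^M)$ for every $M$, uniformly in $\epsilon$ and in the states considered.

**Theorem 2.** *Assume (F) and (V). There are pseudodifferential operators $B=B^*$ and $G$, whose symbols are compactly supported and uniformly bounded with all derivatives, such that the following holds for small $h$. The symbol of $G$ is $f'(U)^{-1/2}+O(h)$ near $\Sigma$. Let $\lambda_n$ be the min–max values of*

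$$
H_{\rm eff}=T+U_*+h^2B,
$$

*and let $\mu_n$ be the eigenvalues of $T+U$.*

*(a) Whenever $\min(E_n,\lambda_n)\le E_*+1$,*

$$
E_n=\lambda_n+O(h^\infty),\qquad |E_n-\mu_n|\le Ch^2. \tag{6}
$$

*(b) For some $E_c\in[E_*,E_*+1]$, depending on $h$ and $\epsilon$, there is a unitary map $J$ from the spectral subspace of $H_{\rm nl}$ below $E_c$ onto that of $H_{\rm eff}$. Every solution in this subspace with $Q(\psi,\psi)=1$ satisfies, for all $M$ and $t$,*

$$
\big\|\psi(t)-\chi\,G\,e^{-itH_{\rm eff}/h}J\psi\big\|_{\mathcal K}\le C_Mh^M(1+|t|). \tag{7}
$$

*All constants are independent of $\epsilon\in[0,\epsilon_0]$.*

As a formal check, take $F=ze^z$ and keep the first order in $\epsilon$. Then $U=V-\epsilon V^2$ and $G=1-\epsilon V$, so

$$
G(T+U)G^{-1}=T+V-\epsilon\big(V^2+[V,T]\big).
$$

This is the Hamiltonian of Ref. [3]. Its anti-Hermitian part comes entirely from the factor $G$.

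### A. Localization in phase space

We use the Weyl calculus, including its composition formula and elliptic parametrices [10]. Write $u\equiv u'$ if $u-u'$ is $O(h^\infty)$ in every Schwartz seminorm. An $L^2$-bounded family $u$ is called *localized* if $\theta^wu\equiv u$ for every $\theta\in C_c^\infty(\mathbb R^{2d})$ equal to 1 near $\Sigma$. For such a family, $\chi u\in\mathcal D$ and $\chi u\equiv u$. Moreover, $\|\chi u\|_{\mathcal K}$ and $\|u\|$ are comparable up to $O(h^\infty)$.

**Lemma 2.** *Let $\phi$ be a stationary state with $E\le E_*+2$ and $\|\phi\|_{\mathcal K}=1$. Then $\chi\phi$ is localized, $L_E\chi\phi\equiv0$, and $\|\phi-\chi\phi\|_{\mathcal K}=O(h^\infty)$.*

*Proof.* Consider a symbol $a$ satisfying $|\partial_x^\alpha\partial_p^{\alpha'}a|\le C_{\alpha\alpha'}\langle x\rangle^{\mu-|\alpha|}$ for some $\mu$. Suppose that it has bounded support in $p$ and vanishes near $\Sigma$. Choose $\chi_1(p)\in C_c^\infty$ equal to 1 near that support.

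Outside $\Sigma$ we have $U>E-T+1$. Since $U\ge0$, this implies $V=f(U)>f(E-T)$. By compactness and (V), the symbol of $L_E$ is therefore at least $c\langle x\rangle^\gamma$ on the support of $a$. The elliptic parametrix gives

$$
a^w=A\,\chi_1L_E+R,
$$

where $A$ is pseudodifferential and the kernel of $R$ is $O(h^\infty)$ in every Schwartz seminorm. Now $\chi_1L_E\phi=0$, and $\phi$ is bounded in $H^{-s}$ by Lemma 1. Hence $a^w\phi\equiv0$.

Up to remainders like $R$, both $(1-\theta^w)\chi$ and $[V,\chi]$ have the form $a^w$. It follows that $\chi\phi$ is localized and that $L_E\chi\phi=[V,\chi]\phi\equiv0$.

Finally, $\rho=\phi-\chi\phi$ has momentum support in $T\ge E+1$. Equation (4) and Lemma 1 give

$$
c\|\rho\|_{\mathcal K}^2\le\ell_E[\rho]=-\langle\rho,L_E\chi\phi\rangle\le O(h^\infty)\|\rho\|_{\mathcal K}.\qquad∎
$$

### B. Removing the nonlinear dependence on energy

A *formal symbol* is a power series in $h$ whose coefficients are smooth in $x$, $p$, $\epsilon$ and the energy variables. No growth condition is needed, because the Moyal product $\#$ is local at each order.

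**Lemma 3.** *There are real formal symbols $a_E$, with inverse $c_E$ under $\#$, and $\mathfrak h=H_{\rm cl}+O(h^2)$, and formal symbols $d_E$ and $g=f'(U)^{-1/2}+O(h)$, such that*

$$
L_E=a_E\#(\mathfrak h-E)\#a_E,\qquad c_E=g+d_E\#(\mathfrak h-E). \tag{8}
$$

*The symbols $\mathfrak h$ and $g$ do not depend on $E$.*

*Proof.* The smooth function $f[U,z]$ is positive for every real $z$. For $z\ge0$ this follows from $f'>0$, and for $z<0$ from $f(z)<0\le f(U)$. With $b=f[U,E-T]^{1/2}$ we have the pointwise identity

$$
L_E=b^2(H_{\rm cl}-E).
$$

Start from $a_E=b$ and $\mathfrak h=H_{\rm cl}$. The first relation in Eq. (8) then holds up to $O(h^2)$, because the Poisson brackets cancel in the symmetric product.

Suppose it holds with error $h^je+O(h^{j+1})$, where $e$ is necessarily real. Adding $h^ja_j$ to $a_E$ and $h^jH_j$ to $\mathfrak h$ removes this error if

$$
e=b^2H_j+2b\,a_j\,(H_{\rm cl}-E).
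$$

Take $H_j=(e/b^2)|_{E=H_{\rm cl}}$. Then $e-b^2H_j$ vanishes at $E=H_{\rm cl}$, so Taylor's formula in $E$ supplies a smooth real $a_j$. This completes the induction.

Since $b>0$, the symbol $a_E$ has a real formal inverse $c_E=b^{-1}+O(h)$. Dividing it by $H_{\rm cl}-E$ in the same way, order by order, gives the second relation. The leading term of $g$ is $b^{-1}|_{E=H_{\rm cl}}=f'(U)^{-1/2}$. ∎

Fix a real $\theta_0\in C_c^\infty$ equal to 1 near $\Sigma$. For a formal symbol $a$, let $\hat a$ be the Weyl quantization of a Borel sum of $\theta_0a$. This operator is uniformly bounded on $L^2$, preserves localized families, and is self-adjoint when $a$ is real.

Define $G=\hat g$, and let $B$ be the operator associated in this way with $(\mathfrak h-H_{\rm cl})/h^2$. Symbols that agree near $\Sigma$ act equivalently on a localized family $u$. Hence

$$
\hat a\,\hat a'u\equiv\widehat{a\#a'}\,u,\qquad L_E\chi u\equiv\hat L_Eu,\qquad H_{\rm eff}u\equiv\hat{\mathfrak h}u. \tag{9}
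$$

### C. Proof of Theorem 2

*Step 1: scalar products.* For $\phi$ as in Lemma 2, put $v=\hat a_E\chi\phi$. Lemma 2 and Eqs. (8) and (9) give

$$
(H_{\rm eff}-E)v\equiv\hat c_EL_E\chi\phi\equiv0,\qquad \chi\phi\equiv\hat c_Ev\equiv Gv. \tag{10}
$$

In particular, $\|v\|$ is bounded above and away from zero.

Subtract the factorizations in Eq. (8) at two energies and divide by $E-E'$. With the smooth symbol $\delta a=(a_E-a_{E'})/(E-E')$, the result is

$$
f[E-T,E'-T]=a_E\#a_{E'}-a_E\#(\mathfrak h-E)\#\delta a-\delta a\#(\mathfrak h-E')\#a_{E'} .
$$

Take the matrix element between stationary states $\phi$ and $\phi'$ of energies $E$ and $E'$. By Eq. (4) and Lemma 2, we may replace them by $\chi\phi$ and $\chi\phi'$. The last two terms are then negligible by Eq. (10), so

$$
Q(\phi,\phi')=\langle v,v'\rangle+O(h^\infty).
$$

The $Q$ norm and the $\mathcal K$ norm of a stationary state are thus comparable. Equation (10) therefore holds for the orthonormal states $\phi_n$ with $E_n\le E_*+2$, and their images satisfy

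$$
\langle v_j,v_l\rangle=\delta_{jl}+O(h^\infty). \tag{11}
$$

*Step 2: lower bound on the levels.* By Weyl's bound, the number $D$ of $\lambda_n\le E_*+5/2$ is $O(h^{-d})$. Entrywise errors $O(h^\infty)$ in matrices of this size remain $O(h^\infty)$ in norm. If $n\le D$ and $E_n\le E_*+2$, the min–max principle on the span of $v_0,\dots,v_n$ gives

$$
\lambda_n\le E_n+O(h^\infty).
$$

This is impossible for $n=D$. Hence $E_D>E_*+2$, and the inequality covers all levels up to $E_*+2$.

*Step 3: upper bound on the levels.* For $\lambda\le E_*+2$, the operator $H_{\rm eff}-\lambda$ is elliptic outside $\Sigma$. Its eigenfunctions $e_j$ in this range are therefore localized. So are unit vectors in their span, whose dimension is $O(h^{-d})$.

Let $\lambda_n\le E_*+3/2$ and $E=\lambda_n+h^M$. For a unit vector $v$ in the span of $e_0,\dots,e_n$, and for small $h$,

$$
\ell_E[\chi\hat c_Ev]=\langle v,(H_{\rm eff}-E)v\rangle+O(h^\infty)<0 .
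$$

Theorem 1(a) gives $E_n<\lambda_n+h^M$. This proves the first part of Eq. (6).

For the second part, $U\ge U_*$ gives $\mu_n\ge\lambda_n-Ch^2$. Conversely, multiply the $e_j$ by a spatial cutoff that equals 1 near the projection of $\Sigma$ and is supported where $U=U_*$. This changes them negligibly. Using the results as trial functions gives $\mu_n\le\lambda_n+Ch^2$.

*Step 4: dynamics.* Choose $E_c\in[E_*,E_*+1]$ at distance at least $ch^d$ from every $\lambda_n$. Let $\Pi$ be the spectral projector of $H_{\rm eff}$ below $E_c$. By (a), its rank equals the number of levels $E_n<E_c$. For these levels, Eq. (10) and the gap give $\|v_n-\Pi v_n\|=O(h^\infty)$.

By Eq. (11) and polar decomposition, the map $\phi_n\mapsto\Pi v_n$ is within $O(h^\infty)$ of a unitary $J$. Equation (10) gives $\|H_{\rm eff}J-JH_{\rm nl}\|=O(h^\infty)$.

The operator $\chi G:L^2\to\mathcal K$ is uniformly bounded. Summing Lemma 2 and Eq. (10) over the $O(h^{-d})$ states yields

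$$
\big\|\psi(t)-\chi GJe^{-itH_{\rm nl}/h}\psi\big\|_{\mathcal K}=O(h^\infty).
$$

Duhamel's formula now gives Eq. (7). ∎

### D. Trajectories and probability densities

**Corollary.** *Let $h\to0$ and $\epsilon\to\bar\epsilon$ at any relative rate, and evaluate $f$, $U$ and $H_{\rm cl}$ at $\bar\epsilon$.*

*(a) Let $\psi$ be as in Theorem 2(b). If the Wigner function of $\chi\psi(0)$ converges weakly, then that of $\chi\psi(t)$ converges to a measure $\mathcal W_t$ for every $t$. The product $f'(U)\mathcal W_t$ is a probability measure transported by*

$$
\dot x=p,\qquad \dot p=-\nabla V/f'(U). \tag{12}
$$

*Every trajectory of energy below $E_*$ arises as such a limit.*

*(b) Let $d=1$ and $V=x^2/2$, and let $E_n\to E\in(0,E_*)$. Then the momentum density of $\chi\phi_n$ converges weakly to*

$$
\frac{2\,dp}{\tau(E)\sqrt{2f(E-p^2/2)}},\qquad |p|<\sqrt{2E}, \tag{13}
$$

*where $\tau(E)$ is the period of the motion (12).*

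*Proof.* The family $e^{-itH_{\rm eff}/h}J\psi$ is normalized and localized, so its Wigner limits are probability measures on $\Sigma$. By Egorov's theorem [10], they are transported by the flow of $H_{\rm cl}$. The factor $G$ in Eq. (7) multiplies them by $1/f'(U)$.

A coherent state centred at energy below $E_*$ lies in the range of $\Pi$ up to $o(1)$. Since $J$ is onto, this produces each trajectory.

In (b), any limit of $J\phi_n$ is invariant and supported on the single orbit $H_{\rm cl}=E$, so it equals $dt/\tau$. On each half of the orbit, $dt/f'(U)=|dp|/|x|$ and $x^2=2f(E-p^2/2)$. ∎

At $\bar\epsilon=0$, Eq. (12) is Newton's law in the potential $V$, and Eq. (13) is the usual density $1/(\pi\sqrt{2E-p^2})$. This proves the classical limit of the densities reported in Ref. [7], throughout the classical window and for every form factor in (F).

At $\bar\epsilon>0$, Eq. (13) has the shape of the nonlocal density proposed there. It differs by the weight $1/f'(U)$ from the distribution of time spent along the classical orbit.

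## IV. Free energy and limiting temperature

### A. General potentials

Define

$$
Z=\sum_ne^{-\beta E_n},\qquad Z_{\rm cl}=\frac1{(2\pi h)^d}\int e^{-\beta H_{\rm cl}}\,dx\,dp,\qquad \sigma=\limsup_{z\to+\infty}\frac{\ln F(z)}z .
$$

The sum involves arbitrarily high levels, which Theorem 2 does not control. Appendix A supplies the following bounds.

**Lemma 4.** *Let $E\ge0$ and $\Lambda=2+f(E)$. With constants that depend only on $V$,*

$$
N(E)\le Ch^{-d}(1+E)^{d/2}\Lambda^{d/\gamma}\ln^d\Lambda .
$$

*Also, $N(E)\ge c\,f(E-1)^{d/\gamma}$ whenever $f(E-1)\ge C$.*

**Theorem 3.** *Assume (F) and (V).*

*(a) For every $h$ and every $\epsilon>0$, the sum $Z$ converges for $\beta>\beta_H$ and diverges for $\beta<\beta_H$, where*

$$
\beta_H=\frac{d}{\gamma}\,\sigma\epsilon. \tag{14}
$$

*(b) Suppose $\sigma<\infty$. Let $h\to0$ and $\epsilon\to\bar\epsilon$, with $\beta>d\sigma\bar\epsilon/\gamma$ fixed and $H_{\rm cl}$ evaluated at $\bar\epsilon$. Then $Z/Z_{\rm cl}\to1$, so the difference between the quantum and classical free energies tends to zero.*

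*Proof.* Lemma 4 gives $\limsup_{E\to\infty}E^{-1}\ln N(E)=\beta_H$. Part (a) follows from $Z\ge N(E)e^{-\beta E}$ and

$$
Z=\beta\int_0^\infty N(E)e^{-\beta E}dE. \tag{15}
$$

For (b), Eq. (6) and Weyl's law for Schrödinger operators give $(2\pi h)^dN(E)\to{\rm vol}\{H_{\rm cl}<E\}$ for each $E$.

For any $\sigma'>\sigma$ we have $f(E)\le CEe^{\sigma'\epsilon E}$ on $E\ge0$. Take $\sigma'$ close to $\sigma$ and $\epsilon$ close to $\bar\epsilon$. Lemma 4 then bounds $h^dN(E)e^{-\beta E}$ by a fixed integrable function, and dominated convergence in Eq. (15) proves the claim. ∎

At $\bar\epsilon=0$ this is the standard classical free energy. The threshold (14) is of Hagedorn type. Such behaviour is known in thermal nonlocal field theories [13], but here it occurs for a single trapped particle.

### B. The string-inspired oscillator

For the model of Ref. [7] we can give a bound that involves no limit. Use oscillator units, so that $h=1$ and $\epsilon=\hat\epsilon$. The substitution $p=\sqrt{2E}\sin\alpha$ evaluates the classical action in terms of modified Bessel functions:

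$$
\mathcal A(E)=\frac1\pi\int_{p^2<2E}\sqrt{2f(E-p^2/2)}\,dp=Ee^{\epsilon E/4}\big[I_0(\epsilon E/4)+I_1(\epsilon E/4)\big].
$$

Appendix B shows that, for all $E>0$ and $\epsilon\ge0$,

$$
|N(E)-\mathcal A(E)|\le5. \tag{16}
$$

The set $\{U<u\}$ has length $2\sqrt{2u}\,e^{\epsilon u/2}$, so $\int e^{-\beta U}dx=\sqrt{2\pi}\,\beta\,(\beta-\epsilon/2)^{-3/2}$. Equations (15) and (16) then give

$$
\left|Z-\frac1\beta\Big(1-\frac{\epsilon}{2\beta}\Big)^{-3/2}\right|\le5\qquad\text{for all }\beta>\frac\epsilon2. \tag{17}
$$

Reference [7] fitted the levels by $E_n=\frac12+(a\epsilon)^{-1}\ln(1+a\epsilon n)$ and found $a\approx0.75$. The expansion $\mathcal A=E+\frac38\epsilon E^2+\dots$ explains this value, since it corresponds to $a=3/4$.

The fit does not extend to high energy. The true levels satisfy $E_n\sim(2/\epsilon)\ln n$, and the convergence threshold is $\beta_H=\epsilon/2$ rather than $a\epsilon$.

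## V. Range of validity

### A. Other form factors

The free energy need not survive for an arbitrary analytic $f$. The function $F=z\exp(e^z-1)$ is entire and has a single zero. It satisfies (F), since $F'=(1+ze^z)\exp(e^z-1)>0$. Its trajectories and densities therefore have the classical limit. However, $\sigma=\infty$, so $Z=\infty$ at every temperature, however small $\epsilon>0$ may be. Within (F), the free energy has a classical limit exactly when $F$ grows at most exponentially on the positive axis.

Condition (F) can be relaxed in two ways. First, Eq. (3) involves $F$ only on $(-\infty,\epsilon E]$. For example, modifying $F=ze^{-z}$ beyond a point $z_1<1$ shows that Theorem 2 describes its states with $\epsilon E\le z_1$.

Second, suppose that $F'>0$ and $F(\pm\infty)=\pm\infty$, as for the choice $ze^{z^2}$ of Ref. [4]. Then Theorems 1(a), 2(a) and 3 hold without the bound $|F'|\le C|F|$, with states taken in the $L^2$ form domain of $L_E$.

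To see this, note that $L_E$ now has compact resolvent. Cutting off and mollifying in $p$ shows that $\mathcal D$ is a form core. The eigenvalues of $L_E$ decrease strictly with $E$. They are upper semicontinuous by min–max on $\mathcal D$, and lower semicontinuous by compactness and Fatou's lemma. Theorem 1(a) follows as before, and the proof of Lemma 4 is unchanged.

Next, decrease $F'$ far out on the negative axis so that it is bounded there and still positive. This gives a function $F_1\ge F$ satisfying (F), whose levels lie at or below those of $F$. The two forms agree on the trial functions of Step 3, so the upper bound of that step holds for both. Equation (6), and hence Theorem 3, follow. In particular $Z=\infty$ for $ze^{z^2}$, as the WKB level density of Ref. [4] suggests.

### B. Potentials with a flat zero

Some condition on the zeros of $V$ is unavoidable.

**Theorem 4.** *Let $F=ze^z$ and $\epsilon>0$. Let $V\not\equiv0$ be smooth with polynomially bounded derivatives, and suppose that it vanishes to infinite order at a point $x_0$. Then Eq. (3) has no nonzero tempered solution for any $E\in\mathbb C$.*

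*Proof.* Let $\phi$ be a tempered solution. The multiplier $f(E-T)$ is a polynomial times a Gaussian, so $\Phi=f(E-T)\phi$ is real analytic.

For $\zeta\in C_c^\infty$, put $\zeta_\lambda(x)=\zeta((x-x_0)/\lambda)$. As $\lambda\to0$, the product $V\zeta_\lambda$ is $O(\lambda^\infty)$ in every Schwartz seminorm. Since $\Phi=V\phi$, we obtain $\int\Phi\zeta_\lambda=O(\lambda^\infty)$ for every $\zeta$. All Taylor coefficients of $\Phi$ at $x_0$ therefore vanish, and $\Phi=0$.

It follows that $\tilde\phi$ is supported in the compact, possibly empty, set $p^2=2E$. Thus $\phi$ is analytic. Because $V\phi=0$, it vanishes on an open set, and so $\phi=0$. ∎

In one dimension this gives a complete alternative for the string-inspired equation, among smooth $V\ge0$ with the growth specified in (V). If every zero has finite order, then (V) holds and Theorems 1–3 apply. Otherwise there is no tempered stationary solution. The single well $V=x^2e^{-1/x^2}$ is an example of the second case.

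## VI. Conclusions

Under (F) and (V), the real-frequency solutions of $f(\mathcal S)\psi=V\psi$ form a unitary quantum system whose classical limit is Newtonian motion in the potential $f^{-1}(V)$. The correspondence holds to all orders in $h$, for times as long as any power of $1/h$, and at any fixed multiple of the nonlocality energy. Standard classical physics is recovered well below that energy. For thermodynamics, $f$ must in addition grow at most exponentially.

Three questions remain outside this work. We have not treated non-monotone form factors such as $ze^{z^3}$, for which no $\kappa$ exists. We have taken Eq. (1) as the model, without deriving it as the one-particle sector of a quantized field theory. Finally, as in Ref. [7], we have kept only real frequencies, so our results do not exclude the growing solutions discussed in Refs. [1,14].

## Appendix

### A. Proof of Lemma 4

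*Upper bound.* Put $K=K_0\sqrt{1+E}/h$ with $K_0$ large, so that $f(E-T)\le\Lambda P_K$. We construct a finite-dimensional space $Y\subset L^2$ such that every $u=P_Ku$ has an approximant $y\in Y$ with

$$
\|(u-y)/\sqrt V\|^2\le\|u\|^2/\Lambda. \tag{A1}
$$

Suppose that $\phi\in\mathcal D$ is orthogonal to $Y$, and take $u=P_K\phi$. Then $\|u\|^2=\langle u-y,\phi\rangle\le\Lambda^{-1/2}\|u\|\,\|\sqrt V\phi\|$, so $\ell_E[\phi]\ge0$. Theorem 1(a) then gives $N(E)\le\dim Y$.

We measure distances in the maximum norm. Choose $R=C\Lambda^{1/\gamma}\ge1$ so that $V\ge2\Lambda$ for $|x|\ge R$. Cover $|x|\le R$ by $O((KR)^d)$ disjoint cubes $q$ of side $1/K$.

The function $u$ is entire. Let $M_q$ be its maximum modulus on the complex polydisc of radius $6/K$ about the centre of $q$. We can write $u$ as its convolution with $K^d\varrho(Kx)$, for a fixed $\varrho\in\mathcal D$. This kernel decays rapidly in complex strips, so the Cauchy–Schwarz inequality gives

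$$
\sum_qK^{-d}M_q^2\le C\|u\|^2. \tag{A2}
$$

If a zero of $V$ lies within $1/K$ of $q$, call it $x_q$; it is unique for large $K_0$. Otherwise let $x_q$ be the centre of $q$. On $q$, let $y$ be the Taylor polynomial of $u$ at $x_q$ of degree less than $D_q$. Set $y=0$ outside the cubes. Cauchy's estimate along complex lines through $x_q$ gives, on $q$,

$$
|u-y|\le2M_q\,t^{D_q},\qquad t=K|x-x_q|/4\le1/2 .
$$

Let $\delta(x)$ be the smaller of 1 and the distance to the zeros of $V$, so that $V\ge c\delta^{2r}$. Put $\delta_q=\max(1/K,\inf_q\delta)$. For either choice of $x_q$ we have $t^r/\sqrt V\le C\delta_q^{-r}$ on $q$. Hence, for $D_q\ge r$,

$$
|u-y|/\sqrt V\le CM_q2^{-D_q}\delta_q^{-r}.
$$

Choose $D_q=\lceil C_1+\log_2(\Lambda^{1/2}\delta_q^{-r})\rceil$ with $C_1$ large. By Eq. (A2), the cubes contribute at most $\|u\|^2/(2\Lambda)$ to Eq. (A1). The exterior contributes at most the same amount.

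We may thus take $Y$ to be the space of piecewise polynomials of these degrees. Since $\delta\le2\delta_q$ on $q$ and $\ln^d(2/\delta)$ is locally integrable,

$$
\dim Y\le\sum_qD_q^d\le C(KR)^d\ln^d\Lambda .
$$

*Lower bound.* Fix a normalized $\xi=P_1\xi\in\mathcal D$. Consider its translates $\xi(x-Lj)$, with $j\in\mathbb Z^d$, $|Lj|\le R$ and $R\ge1$. For a fixed large $L$, their Gram matrix is at least $1/2$.

The matrix elements of $V$ between these translates are bounded by $CR^\gamma\langle j-j'\rangle^{-d-1}$. Schur's test gives $\langle\phi,V\phi\rangle\le C_2R^\gamma\|\phi\|^2$ on their span. On the same span $T\le1/2$, so $f(E-T)\ge f(E-1)$. Taking $C_2R^\gamma=f(E-1)/2$ gives a negative subspace of dimension at least $cR^d$. ∎

### B. Proof of Eq. (16)

Put $p_T=\sqrt{2E}$ and $\omega(p)=\sqrt{2f(E-p^2/2)}$ for $|p|<p_T$. Outside this interval $f(E-T)\le0$. By Theorem 1(a), $N(E)$ lies between the numbers of negative Dirichlet and Neumann eigenvalues of $-\partial_p^2-\omega^2$ on the interval. These differ by at most 2. Sturm's theorem therefore gives

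$$
n_0\le N(E)\le n_0+2,
$$

where $n_0$ counts the interior zeros of a nonzero solution of $y''+\omega^2y=0$ with $y(-p_T)=0$.

Use the variable $s=\int_0^p\omega$, which ranges over $|s|<l=\pi\mathcal A/2$. We have $\omega_s=\partial_p\ln\omega$, and $\ln\omega$ is concave in $p$. Hence $\omega$ is a positive, even, concave function of $s$. It follows that $\Gamma=-\omega_s/\omega$ is odd and increasing, with $|\Gamma|\le1/(l-|s|)$.

The Prüfer angle, defined by $\tan\vartheta=y/y_s$, satisfies

$$
\vartheta_s=1-\tfrac12\Gamma\sin2\vartheta=1-\tfrac12\Gamma\,(\sin^2\vartheta)_s-\tfrac14\Gamma^2\sin^22\vartheta .
$$

It crosses multiples of $\pi$ only upwards. Between two zeros of $y$ on the same side of the origin, it crosses a quadrant in which $\vartheta_s\le1$. Such zeros are therefore at least $\pi/2$ apart in $s$. If $l\le1$, then $n_0\le2$ and $\mathcal A<1$, so Eq. (16) holds.

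Now let $l>1$, and integrate the last expression for $\vartheta_s$ over either half of $|s|\le l-1$. The second term contributes at most $1/2$ in modulus, by the second mean value theorem. The third contributes between $-1/4$ and $0$. The total increase of $\vartheta$ on $|s|\le l-1$ thus lies between $\pi\mathcal A-7/2$ and $\pi\mathcal A-1$.

The number of zeros in this interval differs by at most 1 from the increase divided by $\pi$. Each of the two end intervals contains at most one more zero. Hence $|n_0-\mathcal A|\le3$, which proves Eq. (16). ∎

## References

[1] D. A. Eliezer and R. P. Woodard, Nucl. Phys. B **325**, 389 (1989).

[2] A. Belenchia, D. M. T. Benincasa, S. Liberati, F. Marin, F. Marino and A. Ortolan, Phys. Rev. Lett. **116**, 161303 (2016); Phys. Rev. D **95**, 026012 (2017).

[3] A. Belenchia, D. M. T. Benincasa, F. Marin, F. Marino, A. Ortolan, M. Paternostro and S. Liberati, *Tests of quantum gravity-induced non-locality: Hamiltonian formulation of a non-local harmonic oscillator*, arXiv:1901.05819.

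[4] V. P. Frolov, *Nonlocal scalar field in an external potential: WKB approximation*, arXiv:2011.11700.

[5] J. Boos, V. P. Frolov and A. Zelnikov, *Quantum scattering on a delta potential in ghost-free theory*, arXiv:1805.01875.

[6] E. J. Thompson and J. W. Moffat, *Can a local quantum-mechanical description of physical reality be considered complete?*, arXiv:2609.05478.

[7] M. Ciszak, A. Belenchia, A. Ortolan and F. Marino, *Quantum gravity inspired nonlocal quantum dynamics preserving the classical limit*, arXiv:2405.15546.

[8] D. Eschwé and M. Langer, Integral Equations Operator Theory **49**, 287 (2004).

[9] J. Formánek, R. J. Lombard and J. Mareš, Czech. J. Phys. **54**, 289 (2004).

[10] M. Zworski, *Semiclassical Analysis* (AMS, 2012); S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances* (AMS, 2019), Appendix E.

[11] G. Panati, H. Spohn and S. Teufel, *Space-adiabatic perturbation theory*, arXiv:math-ph/0201055.

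[12] M. Sh. Birman and M. Z. Solomyak, Mat. Sb. **73**, 331 (1967).

[13] T. Biswas, J. A. R. Cembranos and J. I. Kapusta, *Thermal duality and Hagedorn transition from p-adic strings*, arXiv:0910.2274.

[14] R. P. Woodard, *Comments on entire functions of the derivative operator*, arXiv:2602.16190.
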